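\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\LL{\mathcal L}
\def\Ksep{K^{\mathrm{sep}}}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPP}{FPP}

\title[Iterated Galois groups are virtually mixing]{A short proof that iterated Galois groups are virtually mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

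\begin{document}

\begin{abstract}
In 2026, Radi proved that the geometric iterated Galois group of a tamely ramified rational function is virtually mixing, with a finite von Dyck quotient, whenever it is a martingale group. His proof attaches an exponent to each post-critical point and controls these exponents through a long case analysis.

In this article, we replace the case analysis by one divisibility relation, which says that the function is a holomorphic self-map of the orbifold defined by the exponents. By the Riemann--Hurwitz formula, this orbifold is then spherical or euclidean. The proof works over every field, so it also removes the restriction on the base field that was imposed for exceptional maps.

As applications, we recover Radi's characterization of dynamical pullbacks and his theorem on the vanishing of the fixed-point proportion.
\end{abstract}

\maketitle

\section{Introduction}
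\label{sec:intro}

Let $K$ be a field, $t$ a transcendental element over $K$ and $f\in K(x)$ a rational function of degree $d\ge2$. We write $e_f(p)$ for the local degree of $f$ at $p\in\PP^1(\overline K)$, and we assume that $f$ is \textit{tamely ramified}: no local degree is divisible by the characteristic of $K$. Let $C_f$ be the finite set of critical points and $P_f:=\bigcup_{n\ge1}f^n(C_f)$ the post-critical set. The \textit{ramification portrait} of $f$ is the graph on $\PP^1(\overline K)$ with an arrow of weight $e_f(p)$ from each $p$ to $f(p)$.

The iterated preimages of $t$ form a $d$-regular rooted tree $T$. The absolute Galois group of $\Ksep(t)$ acts on this tree, and its image in $\Aut(T)$ is the \textit{geometric iterated Galois group} $G_\infty(\Ksep,f,t)$. This group is closed and fractal (see Section~\ref{sec:trees} for the terminology). In \cite{FR}, Fari\~na-Asategui and Radi introduced a stronger form of self-replication, called mixing, and used it to compute the fixed-point proportion for polynomials. Mixing fails for some maps, such as Chebyshev polynomials, and this led Radi to the following notion. Here $\St_G(n)_v$ is the group of sections at $v$ of the elements of $G$ that fix both $v$ and the whole $n$th level.

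\begin{Definition}[{\cite[Definition 1]{Radi}}]
A fractal group $G\le\Aut(T)$ is \emph{virtually mixing}, with \emph{delay constant} $N\ge0$ and \emph{mixing subgroup} $H$, if $H$ has finite index in $G$ and
\[
H\le\St_G(n)_v\qquad\text{whenever } n\ge1 \text{ and } |v|\ge n+N.
\]
It is \emph{mixing} if this holds with $H=G$ for some $N$.
\end{Definition}

We call $G$ a \textit{martingale group} if $\St_G(n)_v$ is level-transitive for every $n\ge1$ and every vertex $v$ of level $n$. Geometric iterated Galois groups have this property when $f$ is a polynomial or has prime degree \cite[Section 5]{BJKL}, but not always \cite{HZ}. A \textit{von Dyck group} is a group of the form $\langle a_1,a_2,a_3\mid a_1^{n_1},a_2^{n_2},a_3^{n_3},a_1a_2a_3\rangle$ with $n_i\ge1$.

The purpose of this article is to give a short proof of the following result.

\begin{Theorem}
\label{thm:main}
Let $K$ be any field and $f\in K(x)$ a tamely ramified rational function of degree $d\ge2$. Suppose that $G=G_\infty(\Ksep,f,t)$ is a martingale group. Then:
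\begin{enumerate}[\normalfont(1)]
\item $G$ is virtually mixing, with a delay constant determined by the ramification portrait of $f$.
\item For this delay constant, $G$ has a closed normal mixing subgroup $G_m$ whose quotient $G/G_m$ is a finite von Dyck group.
\item $G_m$ is generated, as a closed normal subgroup, by explicit words in generators of the inertia groups at the post-critical points. These words are given in \eqref{eq:R} and \eqref{eq:euclidean}.
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 2]{Radi}, except that there, if the Thurston orbifold of $f$ is euclidean, $K$ must have characteristic zero and cardinality at most $2^{\aleph_0}$. The proof in \cite{Radi}, which is the only earlier one we know of, has three parts. First, an optimization over pairs of paths in the ramification portrait produces an exponent $\eta(p)$ for each $p\in P_f$, such that the $\eta(p)$th power of an inertia generator at $p$ lies in all the groups $\St_G(n)_v$ above. Second, a case analysis involving more than twenty triples of ramification data shows that these powers normally generate a subgroup of finite index, except for Latt\`es maps. Third, Latt\`es maps are transferred to $\CC$, where their iterated monodromy groups are computed from the classification of Douady and Hubbard \cite{DH}.

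We keep Radi's exponents, and the commutator trick of \cite{FR} on which they rest. Our main observation is that they satisfy
\begin{equation}
\label{eq:key}
\eta(f(p))\ \big|\ e_f(p)\,\eta(p)\qquad\text{for every }p.
\end{equation}
In other words, $f$ is a holomorphic self-map of the orbifold $(\PP^1,\eta)$. It is a basic fact in Pakovich's theory of generalized Latt\`es maps \cite{Pak16,Pak20} that an orbifold with such a self-map has non-negative Euler characteristic $\chi$. If $\chi>0$, the orbifold group is a finite von Dyck group, and this replaces the whole second part. If $\chi=0$, the group $G$ is virtually abelian, and the third part reduces to the fact that a transitive abelian permutation group is regular. Apart from standard ramification theory, the proof quotes only the three classical theorems stated in Section~\ref{sec:classical}.

Theorem~\ref{thm:main} is the main ingredient of two further results of Radi, which we deduce at the end of the article. Roughly speaking, $f$ is a \textit{dynamical pullback} if it lifts to a non-trivial Galois cover of $\PP^1$ contained in its own tower of preimages; see Definition~\ref{def:pullback}. The \textit{fixed-point proportion} $\FPP(G)$ is the Haar measure of the set of elements of $G$ that fix a vertex on every level. Its use in prime density problems goes back to Odoni \cite{Odoni}.

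\begin{Theorem}[{\cite[Theorems 4 and 7]{Radi}}]
\label{thm:applications}
Let $f$ and $G$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[\normalfont(1)]
\item $G$ is mixing if and only if $f$ is not a dynamical pullback.
\item In that case, $\FPP(G)=0$.
\end{enumerate}
\end{Theorem}

For Latt\`es maps, by contrast, the fixed-point proportion is positive, by recent work of Li \cite{Li} and of Fari\~na-Asategui and Radi \cite{FRLattes}. The latter paper also announces a description of their iterated Galois groups in every characteristic, which we do not use.

\subsection*{Organization}
Sections~\ref{sec:trees} and~\ref{sec:galois} contain the background on groups acting on trees and on iterated Galois groups. In Section~\ref{sec:exponents} we define the exponents and prove \eqref{eq:key}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:applications} in Section~\ref{sec:applications}.

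\section{Groups acting on trees}
\label{sec:trees}

\subsection{Notation}

Let $T$ be the tree of finite words in the letters $1,\dots,d$, and $\LL_n$ the set of words $v$ of length $|v|=n$. The profinite group $\Aut(T)$ acts on the left. The \textit{section} $g|_v\in\Aut(T)$ of $g$ at $v$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{h(v)}\,h|_v$. For $G\le\Aut(T)$, we write $\st_G(v)$ for the stabilizer of $v$, $\St_G(n)$ for the pointwise stabilizer of $\LL_n$, and
\[
G_v:=\{g|_v: g\in\st_G(v)\}.
\]
The group $G$ is \textit{level-transitive} if it is transitive on every $\LL_n$. It is \textit{fractal} if it is level-transitive, contains all the sections of its elements, and satisfies $G_v=G$ for all $v$.

\subsection{Mixing subgroups}

Let $G$ be closed and fractal. Taking the section at $v$ is a continuous surjective homomorphism $\st_G(v)\to G$, so $\St_G(n)_v$ is an open normal subgroup of $G$. Taking the section at a vertex $u$ shows that
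\begin{equation}
\label{eq:shift}
\St_G(|u|+n)_{uv}\le\St_G(n)_v.
\end{equation}
For $N\ge0$, consider the closed normal subgroup
\[
M_N:=\bigcap_{n\ge1}\ \bigcap_{v\in\LL_{n+N}}\St_G(n)_v .
\]
Since level stabilizers decrease, the intersection is unchanged if we allow all $v$ with $|v|\ge n+N$. Hence $M_0\le M_1\le\cdots$, and a subgroup of finite index in $G$ is a mixing subgroup with delay constant $N$ exactly when it lies in $M_N$.

The next lemma is \cite[Lemma 2.3]{FR}. We include its proof.

\begin{lemma}[Commutator trick]
\label{lem:trick}
Let $G$ be a closed fractal martingale group. If $g\in G$ fixes $u,w\in\LL_N$ and $g|_u=1$, then $g|_w\in M_N$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $v\in\LL_{n+N}$, and let $z\in\LL_n$ be the vertex above $v$. Choose $h\in\st_G(z)$ with $h|_z=g$. By the martingale property, there are $a,b\in\St_G(n)$ with $a(v)=zw$ and $b(v)=zu$. Both $a^{-1}ha$ and $b^{-1}hb$ fix $v$. At $v$, the section of the first is conjugate in $G$ to $g|_w$, and the section of the second is trivial. As $(a^{-1}ha)(b^{-1}hb)^{-1}\in\St_G(n)$, the normal subgroup $\St_G(n)_v$ contains $g|_w$.
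\end{proof}

\section{Iterated Galois groups}
\label{sec:galois}

From now on, $f$ is tamely ramified of degree $d\ge2$ and $G=G_\infty(\Ksep,f,t)$. We put $k:=\overline K$, and a \textit{point} is an element of $\PP^1(k)$. The material in this section is standard; compare \cite[Theorem 7]{Adams} and \cite[Proposition 5.1]{FR}.

\subsection{Sections and inertia generators}

Let $\Omega$ be an algebraic closure of $k(t)$, and $k_\infty\subseteq\Omega$ the field generated over $k$ by the iterated preimages of $t$. An automorphism of $\Omega$ that fixes $\Ksep$ also fixes $k$. Thus $G$ is the image of $\Aut(\Omega/k(t))$, that is, $G=\Gal(k_\infty/k(t))$.

Write $f^{-1}(t)=\{t_1,\dots,t_d\}$ and choose $k$-automorphisms $\sigma_i$ of $\Omega$ with $\sigma_i(t)=t_i$. For a word $v=i_1\cdots i_n$, put $\sigma_v:=\sigma_{i_1}\cdots\sigma_{i_n}$ and $t_v:=\sigma_v(t)$. We identify $T$ with the tree of preimages through $v\mapsto t_v$. Since $\sigma_v(t_w)=t_{vw}$,
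\begin{equation}
\label{eq:section}
\text{if $\gamma\in\Aut(\Omega/k(t))$ induces $g$, then $\sigma_{g(v)}^{-1}\,\gamma\,\sigma_v$ induces $g|_v$.}
\end{equation}
Moreover, if $|v|=|w|$, then $\sigma_w\gamma\sigma_v^{-1}$ fixes $t$, sends $v$ to $w$ and has section $g$ at $v$. So the closed group $G$ is fractal.

The extension $k_\infty/k(t)$ is a compositum of tamely ramified extensions, hence it is tamely ramified. As $k$ is algebraically closed, its decomposition groups above a point $p$ equal its inertia groups, and they are procyclic and conjugate to each other \cite[Chapter II, \S\S7--9]{Neukirch}. We call a topological generator of any of them an \textit{inertia generator at $p$}, and we choose one, $g_p$, for each $p$. Whether a given power $g_p^c$ lies in a given closed normal subgroup does not depend on this choice.

\begin{proposition}
\label{prop:inertia}
Let $q$ be a point. The cycles of $g_q$ on $\LL_n$ correspond bijectively to the points $p\in f^{-n}(q)$. The cycle corresponding to $p$ has length $e=e_{f^n}(p)$, and $(g_q^e)|_v$ is an inertia generator at $p$ for each vertex $v$ of this cycle. In particular, $g_q=1$ if $q\notin P_f$.
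\end{proposition}

\begin{proof}
Choose a place $\mathfrak P$ of $\Omega$ above $q$ whose stabilizer $D$ in $\Aut(\Omega/k(t))$ maps onto $\overline{\langle g_q\rangle}$. By the usual description of the places of a finite separable extension, the $D$-orbits on $f^{-n}(t)$ correspond to the points $p\in f^{-n}(q)$. The orbit corresponding to $p$ consists of the $e$ elements $t_v$ that take the value $p$ at $\mathfrak P$. For such a $v$, the stabilizer $D'$ of $t_v$ in $D$ maps onto $\overline{\langle g_q^e\rangle}$. Now $\sigma_v^{-1}D'\sigma_v$ is the stabilizer in $\Aut(\Omega/k(t))$ of the place $\sigma_v^{-1}\mathfrak P$, at which $t$ takes the value $p$. We conclude by \eqref{eq:section}.
\end{proof}

\subsection{Three classical theorems}
\label{sec:classical}

\begin{theorem}[Riemann--Hurwitz formula]
\label{thm:RH}
We have $\sum_p(e_f(p)-1)=2d-2$, where $p$ runs over all points.
\end{theorem}

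\begin{theorem}[{Grothendieck \cite[Expos\'e XIII, Corollaire 2.12]{SGA1}}]
\label{thm:SGA}
Let $L/k(t)$ be a tamely ramified Galois extension, possibly infinite, that is unramified outside the distinct points $p_1,\dots,p_s$. Then $\Gal(L/k(t))$ is topologically generated by elements $\gamma_1,\dots,\gamma_s$ with $\gamma_1\cdots\gamma_s=1$, where $\gamma_i$ topologically generates an inertia group above $p_i$.
\end{theorem}

\begin{theorem}[{see \cite[Chapter 4 and \S6.4]{CM}}]
\label{thm:polygonal}
For integers $2\le n_1\le\dots\le n_s$, let
\[
\Gamma:=\langle a_1,\dots,a_s\mid a_1^{n_1},\dots,a_s^{n_s},\,a_1\cdots a_s\rangle
\quad\text{and}\quad
\chi:=2-\sum_{i=1}^s\Bigl(1-\frac1{n_i}\Bigr).
\]
\begin{enumerate}[\normalfont(1)]
\item If $\chi>0$, then $s\le3$ and $\Gamma$ is a finite von Dyck group. The finite von Dyck groups are the finite cyclic and dihedral groups, $A_4$, $S_4$ and $A_5$. In particular, this class is closed under quotients.
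\item If $\chi=0$, then $(n_1,\dots,n_s)$ is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The group $\Gamma$ acts faithfully on $\CC$, with $a_i$ a rotation of angle $2\pi/n_i$, and its translations form a lattice $\Lambda$ of rank two.
\end{enumerate}
\end{theorem}

\section{The orbifold of exponents}
\label{sec:exponents}

\subsection{Companions and exponents}

Suppose that $f^n(p)=f^n(r)=q$ with $r\notin P_f$. By Proposition~\ref{prop:inertia}, a suitable power of $g_q$ has a trivial section coming from $r$, and a section coming from $p$ that is a power of an inertia generator. This is the situation of Lemma~\ref{lem:trick}, and the next definition records which powers arise.

\begin{definition}
A \textit{companion} of a point $p$ \textit{at time} $n\ge0$ is a point $r\notin P_f$ with $f^n(r)=f^n(p)$. Its \textit{cost} is the positive generator of the ideal of integers $c$ such that
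\[
e_{f^n}(r)\ \big|\ c\,e_{f^n}(p).
\]
The \textit{exponent} $\eta(p)$ is the greatest common divisor of the costs of all the companions of $p$. If $p$ has no companion, we set $\eta(p):=1$.
\end{definition}

A companion at time $n$ remains one at all later times, with the same cost by the chain rule. A point outside $P_f$ is its own companion, so it has exponent $1$. On $P_f$, the function $\eta$ is a reformulation of the exponent $e_p$ of \cite[Section 4.4]{Radi}. From the definition of $P_f$ and the chain rule we get that
\begin{equation}
\label{eq:pull}
\text{if $r\notin P_f$ and $f^j(r')=r$, then $r'\notin P_f$ and $e_{f^{n+j}}(r')=e_{f^n}(r)$ for all $n$.}
\end{equation}

Let $E$ be the set of points $p$ such that $e_{f^n}(p)=d^n$ for every $n$. Then $f(E)\subseteq E$. Also $\eta=1$ on $E$, since a point of $E$ can have no companion other than itself.

\begin{lemma}
\label{lem:companions}
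The following statements hold.
\begin{enumerate}[\normalfont(1)]
\item All but finitely many points have a companion of cost $1$ at time $1$.
\item Every point with infinite forward orbit has exponent $1$.
\item Every point outside $E$ has a companion.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the infinite forward orbits of critical values, choose a maximal pairwise disjoint family, and let $W$ be its union. The forward orbit of any critical value is finite or eventually enters $W$, so $V:=P_f\setminus W$ is finite. As $f$ maps $W$ injectively into itself, each fiber of each $f^n$ contains at most one point of $W$.

(1) For all but finitely many $p$, the fiber $f^{-1}(f(p))$ avoids $V\cup C_f$. It then consists of $d\ge2$ non-critical points, at most one of which is in $P_f$.

(2) If the forward orbit of $p$ is infinite, then by (1) some $f^j(p)$ has a companion $r$ of cost $1$. By \eqref{eq:pull}, any $r'\in f^{-j}(r)$ is a companion of $p$ of cost $1$.

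(3) The set $E\subseteq C_f$ is finite and each of its points is the only preimage of its image. So $f$ permutes $E$ and $f^{-1}(E)=E$. If $p\notin E$, the orbit of $p$ therefore avoids $E$, which means that $e_f(f^n(p))<d$ for infinitely many $n$. The nested fibers $f^{-n}(f^n(p))$ grow strictly after each such $n$, while each of them contains at most $\#V+1$ points of $P_f$.
\end{proof}

\subsection{The Euler characteristic}

We come to the key step.

\begin{lemma}
\label{lem:key}
For every point $p$, the exponent $\eta(f(p))$ divides $e_f(p)\,\eta(p)$.
\end{lemma}

\begin{proof}
If $p\in E$ or $p$ has infinite forward orbit, then $\eta(f(p))=1$. So we may assume that $p$ is preperiodic and has companions. Let $r$ be one of them, of cost $c$. Choose $n$ and $j\ge0$ such that
\[
f^n(r)=f^n(p)=f^{n+j+1}(p),
\]
and take $r'\in f^{-j}(r)$. By \eqref{eq:pull}, the point $r'$ is a companion of $f(p)$ at time $n+j$, and
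\[
e_{f^{n+j}}(r')=e_{f^n}(r)\ \big|\ c\,e_{f^n}(p)\ \big|\ c\,e_{f^{n+j+1}}(p)=c\,e_f(p)\,e_{f^{n+j}}(f(p)).
\]
Hence $\eta(f(p))$ divides $c\,e_f(p)$. Now take the greatest common divisor over $r$.
\end{proof}

By Lemma~\ref{lem:companions}(1), only finitely many exponents differ from $1$, so we may define
\[
\chi:=2-\sum_p\Bigl(1-\frac1{\eta(p)}\Bigr).
\]
What follows is the Riemann--Hurwitz inequality for holomorphic maps of orbifolds \cite[Proposition 3.2]{Pak16}, whose proof is valid for tame maps in any characteristic.

\begin{proposition}
\label{prop:chi}
We have $\chi\ge0$. If $\chi=0$, then $\eta(f(p))=e_f(p)\,\eta(p)$ for all $p$.
\end{proposition}

\begin{proof}
The local degrees in each fiber of $f$ add up to $d$. Together with Theorem~\ref{thm:RH}, this gives
\[
d(2-\chi)=\sum_p e_f(p)\Bigl(1-\frac1{\eta(f(p))}\Bigr)=2d-2+\sum_p\Bigl(1-\frac{e_f(p)}{\eta(f(p))}\Bigr).
\]
Subtracting this from $2-\chi=\sum_p(1-1/\eta(p))$, we obtain
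\[
(d-1)\chi=\sum_p\Bigl(\frac{e_f(p)}{\eta(f(p))}-\frac1{\eta(p)}\Bigr).
\]
Every term on the right is non-negative by Lemma~\ref{lem:key}.
\end{proof}

\begin{example}
Let $f(x)=x^2-2$ over $\CC$. Then $0\mapsto-2\mapsto2\mapsto2$, $P_f=\{-2,2,\infty\}$ and $E=\{\infty\}$. The orbit of any companion of $\pm2$ passes exactly once through the critical point $0$. Hence $\eta(\pm2)=2$, all the other exponents are $1$, and $\chi=1$.
\end{example}

\section{Iterated Galois groups are virtually mixing}
\label{sec:proof}

In this section $G$ is a martingale group, and we prove Theorem~\ref{thm:main}. We write $\langle\!\langle Y\rangle\!\rangle$ for the smallest closed normal subgroup of $G$ containing $Y$, and we set
\begin{equation}
\label{eq:R}
R:=\langle\!\langle\, g_p^{\eta(p)}: p\in P_f\,\rangle\!\rangle.
\end{equation}

\subsection{The delay constant}

A greatest common divisor is attained on a finite subset. So, by parts (1) and (3) of Lemma~\ref{lem:companions}, there is a least $N\ge0$ such that, for every $p\notin E$, the costs of the companions of $p$ at time $N$ have greatest common divisor $\eta(p)$. Both $\eta$ and $N$ are defined in terms of the ramification portrait alone.

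\begin{proposition}
\label{prop:R}
We have $R\le M_N$.
\end{proposition}

\begin{proof}
As $M_N$ is closed and normal, it suffices to show that it contains each $g_p^{\eta(p)}$.

Suppose that $p\notin E$. Let $r$ be a companion of $p$ at time $N$, of cost $c$. Put $q:=f^N(p)$ and $g:=g_q^{\,c\,e_{f^N}(p)}$. Take $u,w\in\LL_N$ in the cycles of $g_q$ corresponding to $r$ and $p$ respectively. By Proposition~\ref{prop:inertia}, the element $g$ fixes $u$ and $w$, the section $g|_u$ is trivial, and $g|_w$ is the $c$th power of an inertia generator at $p$. Lemma~\ref{lem:trick} gives $g_p^c\in M_N$. Letting $r$ vary, we get $g_p^{\eta(p)}\in M_N$.

Suppose that $p\in E$. For $n\ge1$ and $q:=f^n(p)$, the element $g_q$ has a single cycle on $\LL_n$. So $g_q^{d^n}$ lies in $\St_G(n)$, and its section at every $v\in\LL_n$ is an inertia generator at $p$. Hence $g_p\in M_0\le M_N$.
\end{proof}

Let $p_1,\dots,p_s\in P_f$ be the points with exponent greater than $1$, numbered so that the integers $n_i:=\eta(p_i)$ are non-decreasing. Let $\Gamma$ be the corresponding group in Theorem~\ref{thm:polygonal}. In the fixed field of $R$, the inertia groups above a point $p$ have order dividing $\eta(p)$. By Theorem~\ref{thm:SGA}, there is a homomorphism with dense image
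\[
\rho:\Gamma\to G/R
\]
that sends $a_i$ to a generator of an inertia group above $p_i$. By Proposition~\ref{prop:chi}, either $\chi>0$ or $\chi=0$.

\subsection{The spherical case}

If $\chi>0$, then $\Gamma$ is a finite von Dyck group. So $\rho$ is surjective and $G/R$ is a finite von Dyck group too. By Proposition~\ref{prop:R}, Theorem~\ref{thm:main} holds with $G_m:=R$ and delay constant $N$.

\subsection{The euclidean case}

If $\chi=0$, then Proposition~\ref{prop:chi} gives $\eta(f^n(p))=e_{f^n}(p)\,\eta(p)$ for all $n$ and $p$. It follows that $P_f=\{p_1,\dots,p_s\}$, and that the length of every cycle of $g_q$ on $T$ divides $\eta(q)$. Thus $R=1$, the map $\rho$ takes values in $G$, and we may choose $g_{p_i}:=\rho(a_i)$.

Let $G_m$ be the closure of $\rho(\Lambda)$, an abelian normal subgroup of $G$. Each $n_i$ divides $n_s$, so $\Gamma/\Lambda$ is cyclic of order $n_s$. Hence $G_m$ is open and $G/G_m$ is cyclic, in particular a finite von Dyck group. The elements $a_ia_s^{-n_s/n_i}$ are translations, and the quotient of $\Gamma$ by their normal closure is generated by $a_s$, so it has order at most $n_s$. This normal closure is therefore $\Lambda$, and
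\begin{equation}
\label{eq:euclidean}
G_m=\langle\!\langle\, g_{p_i}\,g_{p_s}^{-n_s/n_i}: 1\le i\le s\,\rangle\!\rangle .
\end{equation}

It remains to show that $G_m\le M_0$. By \eqref{eq:shift}, it is enough to prove that $H:=\St_G(n)_v$ equals $G_m$ for all large $n$ and all $v\in\LL_n$. For large $n$ we have $\St_G(n)\le G_m$, so $H$ is abelian. It is also open, and it is level-transitive because $G$ is a martingale group.

We first check that $H\le G_m$. The subgroup $\Gamma_0:=\rho^{-1}(H)$ has finite index in $\Gamma$ and dense image in $H$. Suppose that it contains a rotation $z\mapsto\zeta z+b$ with $\zeta\ne1$. The commutators of this rotation with the elements of $\Lambda\cap\Gamma_0$ form the lattice $(\zeta-1)(\Lambda\cap\Gamma_0)$, which has finite index in $\Gamma$. They lie in $\ker\rho$, as $H$ is abelian. Then $G$ is finite, contradicting its level-transitivity. So $\Gamma_0\le\Lambda$ and $H\le G_m$.

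A transitive abelian permutation group is regular, so it has no proper transitive subgroup. Hence $H$ and $G_m$ induce the same group on every level. Both are closed, so $H=G_m$. Thus $G_m$ is a mixing subgroup with delay constant $0$, and Theorem~\ref{thm:main} is proved. \qed

\section{Dynamical pullbacks and the fixed-point proportion}
\label{sec:applications}

\subsection{Dynamical pullbacks}

The following notion comes from \cite{Adams}. We use it in the form of \cite{Radi}, with pullbacks taken among smooth projective curves.

\begin{definition}
\label{def:pullback}
The map $f$ is a \textit{dynamical pullback} if there are an irreducible smooth projective curve $C$ over $k$, a Galois cover $\pi:C\to\PP^1$ whose function field $L$ satisfies $k(t)\subsetneq L\subseteq k_\infty$, and a morphism $F:C\to C$ with $\pi\circ F=f\circ\pi$, such that $(F,\pi)$ identifies $C$ with the normalized fiber product of $\pi$ and $f$.
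\end{definition}

If $H$ is normal in $G$, then $H_v$ is normal and depends only on $|v|$, because $G$ is fractal. We write $\Phi(H)$ for this group when $|v|=1$, so that $H_v=\Phi^{|v|}(H)$ in general.

\begin{lemma}[{compare \cite[Theorem 8]{Adams}}]
\label{lem:adams}
The map $f$ is a dynamical pullback if and only if $\Phi(H)\le H$ for some proper open normal subgroup $H$ of $G$.
\end{lemma}

\begin{proof}
Proper open normal subgroups $H$ correspond to covers $\pi$ as in the definition, with $L$ the fixed field of $H$. The morphism $F$ exists if and only if $L\otimes_{k(t)}k(t_1)$ and $\sigma_1(L)$ are isomorphic over $k(t_1)$. Both have dimension $[L:k(t)]$, the first maps onto the compositum $L(t_1)$, and the second is Galois over $k(t_1)$. So they are isomorphic if and only if $\sigma_1(L)\subseteq L(t_1)$. By Galois theory and \eqref{eq:section}, this inclusion says that $\Phi(H)\le H$.
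\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:applications}(1)]
We follow \cite[Section 6]{Radi}. Let $H$ be as in Lemma~\ref{lem:adams}. It contains some $\St_G(n)$, so $M_N\le\Phi^{n+N}(H)\le H$ for every $N$, and $G$ is not mixing.

Conversely, suppose that $G$ is not mixing. By Theorem~\ref{thm:main}, for large $N$ the groups $M_N$ are proper open subgroups. They increase with $N$, so we can fix such an $N$ with $M_{N+1}=M_N$. By \eqref{eq:shift}, the groups $\Phi^{n+N}(\St_G(n))$ decrease with $n$. Their intersection $M_N$ has finite index, so they equal $M_N$ for large $n$. The same holds with $N+1$ in place of $N$. Hence $\Phi(M_N)=M_{N+1}=M_N$, and Lemma~\ref{lem:adams} applies.
\end{proof}

\subsection{The fixed-point proportion}

The last step is the martingale method of Jones \cite{Jones}, as applied to mixing groups in \cite{FR}.

\begin{proof}[Proof of Theorem~\ref{thm:applications}(2)]
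Fix $N$ with $M_N=G$. Let $\mu$ be the Haar probability measure of $G$, and $X_n(g)$ the number of vertices of $\LL_n$ fixed by $g$.

Let $g$ be uniformly distributed in a coset $Q$ of $\St_G(n)$, where $n\ge1$. Let $v\in\LL_{n+j}$ lie below a vertex $z\in\LL_n$ fixed by the elements of $Q$. As $\St_G(n)$ is transitive on the $d^j$ vertices of $\LL_{n+j}$ below $z$, the element $g$ fixes $v$ with probability $d^{-j}$. The case $j=1$ shows that $(X_n)$ is a martingale. A non-negative martingale converges almost surely to a finite limit, so almost surely $X_n$ is eventually equal to an integer $X_\infty$.

Now fix $b\ge1$, choose $\ell$ with $d^\ell>b$, and take $j=N$. The elements of $Q$ that fix $v$ form a coset of $\St_G(n)\cap\st_G(v)$. Since $\St_G(n)_v=G$, their sections at $v$ are uniformly distributed in $G$. So, with probability $\varepsilon:=d^{-N}[G:\St_G(\ell)]^{-1}$, the element $g$ fixes all the $d^\ell$ vertices of $\LL_{n+N+\ell}$ below $v$. Summing over the cosets $Q$ on which $X_n=b$, we obtain
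\[
\mu(X_n=X_{n+N+\ell}=b)\le(1-\varepsilon)\,\mu(X_n=b).
\]
As $n\to\infty$, both measures tend to $\mu(X_\infty=b)$, which must therefore vanish. Hence $\FPP(G)=\mu(X_\infty\ge1)=0$.
\end{proof}

\end{document}
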